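\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Exact mean-field order--disorder threshold of multiblock copolymer
melts with arbitrary block length distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Incompressible melts of long AB multiblock chains with quenched, independent
block lengths are studied in self-consistent mean-field theory. No Landau
expansion is made, and nothing is assumed about the morphology or the number of
coexisting phases. For arbitrary block length distributions we prove a
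variational formula for the threshold $\chi_c$ beyond which the disordered melt
is no longer the equilibrium state. The formula implies that a mean-preserving
spread of either distribution never raises $\chi_c$. For the Laser distribution,
$\chi_c$ is monotone in both parameters $K$ and $M$ at every composition $f$.
For Schulz--Zimm blocks with $K\le1$, including the Flory distribution, the
threshold is exactly $N\chi_c=K/[f(1-f)]$, where $N$ is the mean length of an AB
pair. This is $4f(1-f)$ times the long-wavelength instability of Landau theory.
The polydispersity index alone does not order the thresholds.

\medskip
{\bf PACS numbers: 82.35.Jk, 64.75.Va, 61.41.+e}
\end{abstract}

\section{Introduction}

Most of the theory of polydisperse multiblock melts uses the weak segregation
method of Leibler \cite{Leib}, in the form developed for random sequences in
\cite{SG,FML,PK}. The free energy is cut off at fourth order and minimized over
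a short list of periodic structures. For very long Markovian chains this gives a
third-order transition at the spinodal \cite{PK}. Angerman, ten Brinke and Slot
\cite{ABS} computed phase diagrams in this way for Schulz--Zimm blocks, and
Dobrynin and Leibler \cite{DL} studied fluctuation corrections for polydisperse
blocks. Foroutan and Jafarizadeh \cite{FJ} treated the two-parameter Laser
distribution with two-phase coexistence. From numerical minimizations at selected
parameter values they concluded that polydispersity destabilizes the melt.

The scheme has known shortcomings. Semenov \cite{Sem97,Sem99} showed that spatial
variations of the mean block length produce secondary structures which it misses.
Subbotin and Semenov \cite{SS} and von der Heydt, M\"uller and Zippelius
\cite{HMZ} analysed the competition between macrophase and microphase separation
for finite Markovian chains. When only uniform phases are allowed, cloud points
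can be computed without an expansion \cite{Nes,PXW}. In that setting Patyukova,
Xi and Wilson \cite{PXW} found numerically that the cloud point of an asymmetric
Markovian copolymer stays below the spinodal as the chains grow, and that the
incipient phase has composition $1-f$. Such a calculation cannot exclude an
earlier transition to a microphase. Nor does it show that the cloud point affects
the free energy per monomer of infinite chains, which all have the same
composition. For diblocks, recent self-consistent field calculations show that
the shape of the distribution matters as well as its width \cite{LHS}.

Our purpose is to locate the boundary of the disordered phase exactly, within
mean-field theory, for every pair of block length distributions. The
destabilizing effect reported in \cite{FJ} then becomes a theorem about this
boundary, valid at all compositions and for all morphologies. For broad
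distributions the boundary is obtained in closed form. We know of no earlier
proof of these statements.

The proofs use three ideas from earlier work. A cloud point is fixed by the
chemical potentials of the parent phase \cite{Sol}. Parts of a long quenched
chain can be sorted in space \cite{Sem97,Sem99}. Rare stretches of sequence can
be used to bound a quenched critical point, as Bodineau and Giacomin \cite{BG}
did for one copolymer at an interface. The new step is to show that in a
three-dimensional melt the bound from rare stretches is exact.

Section 2 describes the distributions. Section 3 collects the correlation
functions of all orders in a pair of operators. Section 4 defines the free energy
and states the main theorem, and Section 5 derives the dependence of the
threshold on polydispersity. The two long proofs are given in appendices after
the conclusion.

\section{Block length distributions and their polydispersity}

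A chain consists of $Q$ successive AB pairs. All block lengths are independent.
They follow probability distributions $P_A$ and $P_B$ on $(0,\infty)$ with finite
means $n_A$ and $n_B$. We put $N=n_A+n_B$ and $f=n_A/N$. For every real $x$ let
\begin{equation}
\alpha(x)=\int e^{-nx}P_A(dn),\qquad \beta(x)=\int e^{-nx}P_B(dn),
\end{equation}
where the value $+\infty$ is allowed. The polydispersity $U$ of a distribution is
its variance divided by its squared mean.

The Laser distribution of \cite{FJ} with mean $n_A$ and parameters $K,M>0$ has
the density
$$
\frac1\theta\Big(\frac{Mn}{K\theta}\Big)^{(K-1)/2}e^{-K/M-n/\theta}\,
I_{K-1}\Big(2\sqrt{\frac{Kn}{M\theta}}\Big),\qquad
\theta=\frac{n_AM}{K(M+1)} .
$$
The series for the Bessel function shows that this is a mixture of gamma
distributions of scale $\theta$ and shape $K+j$, where $j$ is a Poisson variable
of mean $K/M$. Hence
\begin{equation}\label{laser}
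\ln\alpha(x)=-K\ln(1+t)-\frac KM\,\frac t{1+t},\qquad t=\theta x>-1,
\end{equation}
and $\alpha=\infty$ for $t\le-1$. The polydispersity is $U=M(M+2)/[K(M+1)^2]$.
The case $M=\infty$ is the Schulz--Zimm distribution. If also $K=1$, it is the
Flory (exponential) distribution.

\begin{lemma}\label{L:laser}
At fixed $n_A$ and for every real $x$, the transform $\alpha_{K,M}(x)$ is
nonincreasing in $K$ and nondecreasing in $M$. Moreover
$\alpha_{K,M}\ge\alpha_{K',\infty}$ with $K'=K(1+1/M)$.
\end{lemma}

\begin{proof}
Put $p=M/(M+1)$ and $y=n_Ax$. Then $t=py/K$ and
$\ln\alpha=-K\ln(1+t)-(1-p)y/(1+t)$, so that
$$
\frac{\partial\ln\alpha}{\partial p}=\frac{(1-p)y^2}{K(1+t)^2}\ge0,\qquad
\frac{\partial\ln\alpha}{\partial K}
=\frac t{1+t}-\ln(1+t)-\frac{p(1-p)y^2}{K^2(1+t)^2}\le0 .
$$
The region $y\le-K/p$, where $\alpha=\infty$, grows with $p$ and shrinks with
$K$. For the last claim, use $t/(1+t)\le\ln(1+t)$ in (\ref{laser}) and note that
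$K'\theta=n_A$.
\end{proof}

\section{Correlation functions of all orders}

Energies are measured in units of $k_BT$, and lengths in units of $b/\sqrt6$,
where $b$ is the segment length. A free Gaussian chain is then a Brownian path
$r(t)$ with generator $\Delta$. Let $\TT_L$ be the periodic cube of side $L$ in
three dimensions, and let $\av{\cdot}$ be the average over it. We denote by $R_Q$
the joint law of the random sequence $s$ and of a free path started uniformly in
$\TT_L$. A measure $\mu$ on pairs (sequence, path) has two occupation measures
$m^\mu=(m_A^\mu,m_B^\mu)$. Here $m_A^\mu(V)$ is the $\mu$-integral of the contour
length of type A lying in $V$, and similarly for B.

For a pair of bounded fields $w=(w_A,w_B)$ define positive operators on
$L^2(\TT_L)$ by
\begin{equation}
\cA=\alpha(-\Delta+w_A),\qquad \cB=\beta(-\Delta+w_B).
\end{equation}
By the Feynman--Kac formula and the independence of the blocks,
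\begin{equation}
Z_Q(w):=\int\exp\Big(-\int w_{s(t)}(r(t))\,dt\Big)dR_Q=\av{(\cA\cB)^Q1},
\end{equation}
where $s(t)$ is the type of monomer $t$. Up to normalization, the Taylor
coefficients of $Z_Q$ are the sequence-averaged correlation functions, of which
\cite{FJ} considers those up to order six.

Call a continuous $w$ \emph{admissible} if $\cA$ and $\cB$ are bounded and
\begin{equation}\label{adm}
\|\cA^{1/2}\cB^{1/2}\|^2=\|\cA^{1/2}\cB\cA^{1/2}\|
=\|\cB^{1/2}\cA\cB^{1/2}\|\le1 .
\end{equation}

\begin{lemma}\label{L:adm}
If $w$ is admissible, then $Z_Q(w)\le\|\cA\|^{1/2}\|\cB\|^{1/2}$ for all $Q$. If
a continuous $w$ is not admissible, then $\sup_QZ_Q(w)=\infty$.
\end{lemma}

The first statement follows from
$(\cA\cB)^Q=\cA^{1/2}(\cA^{1/2}\cB\cA^{1/2})^{Q-1}(\cA^{1/2}\cB^{1/2})\cB^{1/2}$.
The second is proved in Appendix I.

The functional $Z_Q$ is convex, decreasing and translation invariant. By Lemma
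\ref{L:adm} the admissible fields therefore form a convex set. This set contains
every continuous $w\ge0$, and it is preserved by convolution with a probability
density. For a pair of densities, or signed measures, $\bphi=(\phi_A,\phi_B)$ on
$\TT_L$ define
\begin{equation}\label{I}
I[\bphi]=\sup\{-\av{w_A\phi_A+w_B\phi_B}:\ w\text{ admissible}\}.
\end{equation}
This functional is nonnegative and subadditive, and it does not increase under
convolution. It is the entropic cost of the profile $\bphi$ for \emph{annealed}
sequences, that is, when the block lengths may adapt to the profile.

For a finite measure $\mu$ with density $g=d\mu/dR$, let
$H(\mu|R)=\int(g\ln g-g+1)\,dR$. Set $H=\infty$ if there is no density. For
probability measures this is the relative entropy. The inequality
$gW\le g\ln g-g+e^W$ gives, for all bounded $w$,
\begin{equation}\label{young}
H(\mu|R_Q)\ge-\int w\cdot dm^\mu-Z_Q(w)+1 .
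\end{equation}
If $\mu$ is a probability measure, adding the best constant to $W$ gives
\begin{equation}\label{gibbs}
H(\mu|R_Q)\ge-\int w\cdot dm^\mu-\ln Z_Q(w).
\end{equation}
We also need the Lifshitz entropy \cite{Lif} in the following form.

\begin{lemma}\label{L:lif}
Let $\rho>0$ be smooth on $\TT_L$. There is a probability law $\mu_\rho$ with the
same sequence distribution as $R_Q$ such that
$$
m^{\mu_\rho}=QN\,(f,1-f)\frac{\rho\,dx}{L^3\av\rho},\qquad
H(\mu_\rho|R_Q)=QN\frac{\av{|\nabla\sqrt\rho|^2}}{\av\rho}+O(1)
$$
as $Q\to\infty$. Consequently $I[(f,1-f)\rho]\le\av{|\nabla\sqrt\rho|^2}$.
\end{lemma}

\begin{proof}
Whatever the sequence, let the path be the stationary diffusion with generator
$\Delta+\nabla\ln\rho\cdot\nabla$. Its stationary density is proportional to
$\rho$. By Girsanov's formula its relative entropy per unit length is the
stationary mean of $\frac14|\nabla\ln\rho|^2$. The starting point contributes
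$O(1)$. For the last claim, apply (\ref{gibbs}) with an admissible $w$, divide by
$QN$, and let $Q\to\infty$.
\end{proof}

\section{Theory of the untruncated free energy}

A \emph{phase} is a finite measure $\mu$ on chains in some $\TT_L$ which satisfies
the incompressibility condition
\begin{equation}
\frac{L^3}{QN}\,m^\mu=(\phi,1-\phi)\,dx .
\end{equation}
Thus $\mu/(QN)$ counts chains per monomer, $\phi$ is the local fraction of A, and
$\psi=\phi-f$ is the order parameter. The disordered melt is $\mu=R_Q$. Put
\begin{equation}\label{F}
F[\mu]=\frac{H(\mu|R_Q)}{QN}-\chi\av{\psi^2}.
\end{equation}
A \emph{state} is a finite collection of phases $\mu_j$, each with its own period,
and of volume fractions $x_j$ with sum one. Since the sequences are quenched, the
sequence marginals of the $\mu_j$, weighted by $x_j$, must add up to the sequence
marginal of $R_Q$.

The sum $\sum_jx_jF[\mu_j]$ is the mean-field free energy per monomer, measured
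from the disordered melt. Indeed, $H$ contains the translational, mixing and
conformational entropy of the chains. The interaction $\chi\phi(1-\phi)$ differs
from $-\chi\psi^2$ by affine terms, whose total is fixed by the constraint.
Minimizing $H$ at given densities produces the usual self-consistent field
functional, and Landau theory is its expansion in $\psi$.

Let $F_Q(\chi)$ be the infimum of the free energy over all states. Let
$F_{Q,L}(\chi)$ be the infimum over one-phase states on $\TT_L$. Then
$F_Q\le F_{Q,L}\le0$.

\begin{theorem}\label{T:main}
For arbitrary $P_A$ and $P_B$ define
\begin{equation}\label{chic}
\chi_c=\inf_{\ell,\,\phi}\ \frac{I[(\phi,1-\phi)]}{\av{(\phi-f)^2}} .
\end{equation}
The infimum is over all $\ell>0$ and all measurable $\phi:\TT_\ell\to[0,1]$ with
nonzero denominator. The mean of $\phi$ is not required to equal $f$.
\begin{enumerate}
\item[(a)] If $0\le\chi\le\chi_c$, then $F_Q(\chi)\to0$ as $Q\to\infty$.
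\item[(b)] If $\chi>\chi_c$, there is a fixed $L$ with
$\limsup_{Q\to\infty}F_{Q,L}(\chi)<0$.
\end{enumerate}
\end{theorem}

Part (a) says that up to $\chi_c$ no morphology and no coexistence lowers the free
energy per monomer of long chains. Part (b) says that beyond $\chi_c$ a single
periodic phase lowers it by an amount which survives at $Q=\infty$. Hence
$\chi_c$ is the order--disorder threshold, whichever of the limits $Q\to\infty$
and $L\to\infty$ is taken first.

The proof is in Appendix II. The following picture explains why an annealed
functional governs a quenched melt. A droplet can be built from stretches of
sequence which occur with a very small probability $\pi$. The droplets then fill
a volume fraction of order $\pi$. Bringing a stretch into a droplet costs a
translational entropy close to $\ln(1/\pi)$, which is what an annealed chain
would pay to create that stretch. In three dimensions the strands between
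droplets cost comparatively little.

\section{The influence of polydispersity on the order--disorder threshold}

\begin{theorem}\label{T:mono}
Let two melts have the same $n_A$ and $n_B$, and suppose that $\alpha\le\alpha'$
and $\beta\le\beta'$ on the real line. Then $\chi_c'\le\chi_c$. In particular:
\begin{enumerate}
\item[(i)] A mean-preserving spread of $P_A$ or $P_B$ never raises $\chi_c$, and
the monodisperse melt has the largest threshold.
\item[(ii)] For Laser blocks, $\chi_c$ is nondecreasing in $K$ and nonincreasing
in $M$. This holds for each block type separately and for every $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a given $w$, the operators $\cA$ and $\cA'$ are functions of the same
self-adjoint operator, so $\cA\le\cA'$. Likewise $\cB\le\cB'$. Therefore
\begin{equation}\label{order}
\|\cB^{1/2}\cA\cB^{1/2}\|\le\|\cB^{1/2}\cA'\cB^{1/2}\|
=\|\cA'^{1/2}\cB\cA'^{1/2}\|\le\|\cA'^{1/2}\cB'\cA'^{1/2}\| .
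\end{equation}
Every field admissible for the primed melt is thus admissible for the other one.
This gives $I'\le I$ and $\chi_c'\le\chi_c$.

A mean-preserving spread replaces a length $n$ by a random length $n'$ with
conditional mean $n$. It increases the transform by Jensen's inequality, which
proves (i). Part (ii) follows from Lemma \ref{L:laser}.
\end{proof}

Broadening therefore moves the boundary of the disordered phase towards smaller
$N\chi$, or leaves it in place.

To obtain values of $\chi_c$, consider uniform profiles. The spatial average of an
admissible field is admissible. For a constant field $(a,b)$, condition
(\ref{adm}) reads $\alpha(a)\beta(b)\le1$. On a uniform profile, $I$ therefore
equals
$$
I_0(\phi)=\sup\{-\phi a-(1-\phi)b:\ \alpha(a)\beta(b)\le1\},
$$
and
\begin{equation}\label{chiu}
\chi_c\le\chi_u:=\inf_{0\le\phi\le1,\ \phi\ne f}\frac{I_0(\phi)}{(\phi-f)^2}.
\end{equation}

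\begin{theorem}\label{T:exact}
If $P_A$ and $P_B$ are mixtures of Flory distributions, then $\chi_c=\chi_u$. If
both are Schulz--Zimm distributions with the same $K\le1$, then
\begin{equation}\label{closed}
N\chi_c=\frac K{f(1-f)} .
\end{equation}
If both are Laser distributions with the same $K$ and $M$, then
\begin{equation}\label{bracket}
\frac{\min(K,1)}{f(1-f)}\le N\chi_c\le\frac{K(1+1/M)}{f(1-f)} .
\end{equation}
\end{theorem}

\begin{proof}
For a mixture of Flory distributions,
$\alpha(x)=\int\kappa(\kappa+x)^{-1}\tau(d\kappa)$ wherever $\alpha$ is finite,
with a probability measure $\tau$. The set
$E=\{(a,b):\alpha(a)\beta(b)\le1\}$ is convex, because $\ln\alpha$ and $\ln\beta$
are convex. Let $w$ be a continuous field with values in $E$. Inversion reverses
the order of positive operators, so
$$
(\kappa-\Delta+w_A)^{-1}\le(\kappa+w_A)^{-1}
$$
for $\tau$-almost every $\kappa$. Hence $\cA$ is at most the operator of
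multiplication by $\alpha(w_A(x))$, and similarly for $\cB$. The argument in
(\ref{order}) now shows that $w$ is admissible.

Given a profile $\phi$, take a finite subset of $E$ containing $(0,0)$. At each
point $x$ choose the element which maximizes $-\phi(x)a-(1-\phi(x))b$. Smoothings
of this field are continuous and take values in $E$, so they may be used in
(\ref{I}). Remove the smoothing, and let the finite set increase to a dense subset
of $E$. This gives
$$
I[(\phi,1-\phi)]\ge\av{I_0(\phi)}\ge\chi_u\av{(\phi-f)^2}.
$$
Thus $\chi_c=\chi_u$.

Next take Schulz--Zimm blocks with any common $K$. Put $X=\phi/f$,
$Y=(1-\phi)/(1-f)$, $u=1+n_Aa/K$ and $v=1+n_Bb/K$. The set $E$ is given by
$u,v>0$ and $uv\ge1$. Hence
$$
NI_0=K\sup_{uv\ge1}\,[X(1-u)+Y(1-v)]=K(\sqrt X-\sqrt Y)^2 .
$$
Since $\phi-f=f(1-f)(X-Y)$, the Cauchy--Schwarz inequality gives
$$
\frac{NI_0}{(\phi-f)^2}=\frac K{f^2(1-f)^2(\sqrt X+\sqrt Y)^2}\ge\frac K{f(1-f)} .
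$$
Equality holds at $\phi=1-f$, or in the limit $\phi\to\frac12$ if $f=\frac12$. So
$N\chi_u=K/[f(1-f)]$ for every $K$. For $K<1$ the identity
$n^{K-1}=\Gamma(1-K)^{-1}\int_0^\infty z^{-K}e^{-zn}dz$ shows that the
Schulz--Zimm distribution is a mixture of Flory distributions. For $K=1$ it is
one itself. This proves (\ref{closed}).

Finally, by Lemma \ref{L:laser} and Theorem \ref{T:mono}, the Laser threshold lies
between the Schulz--Zimm thresholds for $\min(K,1)$ and for $K(1+1/M)$. Applying
(\ref{closed}) to the first and (\ref{chiu}) to the second gives (\ref{bracket}).
\end{proof}

The optimal composition $1-f$ agrees with the numerical observation of \cite{PXW}
for Markovian chains. Theorems \ref{T:main} and \ref{T:exact} add two facts: no
microphase appears earlier, and the threshold persists for infinite chains.

When both block types have polydispersity $U$, the second-order vertex of Landau
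theory vanishes in the limit of zero wave number at
\begin{equation}
\chi_0=\frac1{4NUf^2(1-f)^2}.
\end{equation}
For Flory blocks this is the spinodal, where the usual analysis of infinite chains
places the transition. Formula (\ref{closed}) gives $\chi_c=4f(1-f)\chi_0$. As an
example, take the melt of \cite{FJ} with $K=1$, $M=100$ and $f=1/4$. Then
(\ref{bracket}) gives $5.33<N\chi_c<5.39$, whereas $N\chi_0\approx7.11$. The gap
is not special to these distributions.

\begin{corollary}
Let $P_A$ and $P_B$ be rescalings of one distribution which has $U>0$ and a finite
exponential moment. If $f\ne\frac12$, then $\chi_c<\chi_0$.
\end{corollary}

\begin{proof}
Write $n_Aa=u-v$ and $n_Bb=u+v$. Near the origin the boundary of $E$ is an analytic
curve, even in $v$, of the form $u=Uv^2/2+O(v^4)$. We have
$NI_0=\sup_E[(X-Y)v-(X+Y)u]$, and a local maximum is global because $E$ is convex.
For small $\psi=\phi-f$ it follows that
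$NI_0=(X-Y)^2/[2U(X+Y)]+O(\psi^4)$. Therefore
$$
\frac{I_0}{\psi^2}=\chi_0\Big[1-\frac{1-2f}{2f(1-f)}\,\psi+O(\psi^2)\Big].
$$
This is less than $\chi_0$ for small $\psi$ of the appropriate sign. Now apply
(\ref{chiu}).
\end{proof}

\begin{corollary}\label{C:tail}
Let $\kappa_A=\sup\{\kappa\ge0:\alpha(-\kappa)<\infty\}$. Then
$\chi_c\le\kappa_A/(1-f)^2$. In particular $\chi_c=0$ for log-normal A blocks,
however small their polydispersity.
\end{corollary}

\begin{proof}
Every $(a,b)\in E$ has $a\ge-\kappa_A$, so $I_0(1)\le\kappa_A$. Apply
(\ref{chiu}).
\end{proof}

A very narrow log-normal melt thus has a lower threshold than a very broad
Schulz--Zimm melt. The hypothesis of Theorem \ref{T:mono} therefore cannot be
replaced by a comparison of the values of $U$.

\section*{Conclusion}

Formula (\ref{chic}) gives the mean-field order--disorder threshold of long
quenched multiblock chains for all block length distributions. It proves that
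polydispersity destabilizes the disordered melt, provided that polydispersity is
understood as a spread of the distribution and not merely as a larger $U$. It also
gives the exact boundary (\ref{closed}), and it locates the Laser boundary within
a factor $1+1/M$ when $K\le1$.

The results concern only the boundary of the disordered phase. They do not
determine the transitions between ordered phases, and they leave out composition
fluctuations, which can change the trend with polydispersity \cite{DL}. We have
not determined the size of the free energy gain above $\chi_c$. The droplets used
in the proof are extremely dilute, so the gain may be very small until the
spinodal is approached.

\section*{Appendix I: Loops and admissible fields}

Fix $\ell$ and the cell $\Omega=[0,\ell)^3$. Fields on $\TT_\ell$ are regarded as
periodic fields on $\RR^3$. Let $R^\Omega_Q$ be the law of a random sequence and a
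free path in $\RR^3$ started uniformly in $\Omega$.

A \emph{loop} is a probability law $\nu$ on chains in $\RR^3$, with some number
$Q_0$ of AB pairs, which has the following properties:
\begin{itemize}
\item its block lengths are bounded, and so is its density with respect to
$R^\Omega_{Q_0}$;
\item the sequence and the two end points are independent, and each end point is
uniform in $\Omega$.
\end{itemize}
Write $S=H(\nu|R^\Omega_{Q_0})\ge0$ and $m=m^\nu$.

Two loops can be joined by drawing the second one conditionally on starting where
the first one ends. The density of the result is the product of the two densities,
and each part keeps its own law. The result is therefore a loop, the two sequences
are independent, and both $S$ and $m$ add.

\begin{lemma}\label{L:loop}
If a continuous field $w$ on $\TT_\ell$ is not admissible, there is a loop with
$S+\int w\cdot dm<0$.
\end{lemma}

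\begin{proof}
Define $\cA_T$ and $\cB_T$ by restricting the integrals over block lengths to
$[1/T,T]$. Let $r_T=\|\cA_T^{1/2}\cB_T^{1/2}\|^2$. We first show that $r_T>1$ for
some $T$. If $\cA$ and $\cB$ are bounded, this follows from the strong convergence
of $\cA_T^{1/2}$ and $\cB_T^{1/2}$. If $\cA$ is unbounded, then
$\alpha(E_0)=\infty$, where $E_0$ is the lowest eigenvalue of $-\Delta+w_A$. With
$v_0$ the normalized eigenfunction,
$$
r_T\ge(v_0,\cB_Tv_0)\int_{[1/T,T]}e^{-nE_0}P_A(dn)\to\infty .
$$
The case of unbounded $\cB$ is symmetric. Fix $T$ with $r_T>1$. Below, $c$ denotes
positive constants independent of the integer $j$.

The operator $\cA_T\cB_T$ has spectral radius $r_T$ and a bounded nonnegative
kernel. The kernel of $(\cA_T\cB_T)^{j+2}$ is therefore at most a constant times
$\av{(\cA_T\cB_T)^j1}$. It follows that $\av{(\cA_T\cB_T)^j1}\ge c\,r_T^j$.

Let $\tilde\cA,\tilde\cB$ be the same truncated operators on $\RR^3$, and put
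$u_j=(\tilde\cB\tilde\cA)^j1_\Omega$. Then
$$
\int u_j=\ell^3\av{(\cA_T\cB_T)^j1}\ge c\,r_T^j .
$$
The paths involved have length at most $2jT$. By the Gaussian tail bound, the
region $|x|>j^2$ contributes at most $e^{O(j)-cj^3}$ to this integral. The rest
comes from $O(j^6)$ cells $\Omega+a$ with $a\in\ell\mathbb Z^3$. The kernel of
$\tilde\cA$ is at least $c$ when both arguments lie in the same cell. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{return}
\big(1_\Omega,(\tilde\cA\tilde\cB)^{2j}\tilde\cA1_\Omega\big)
=(u_j,\tilde\cA u_j)
\ge c\sum_a\Big(\int_{\Omega+a}u_j\Big)^2\ge c\,j^{-6}r_T^{2j}.
\end{equation}

Take $Q_0=2j+2$. Let $G_s(x,y)$ be the propagator in $\RR^3$ of a chain with
sequence $s$ in the field $w$. Put $z(s)=\ell^3\inf_{x,y\in\Omega}G_s(x,y)$ if all
block lengths lie in $[1/T,T]$, and $z(s)=0$ otherwise. The propagators of the
first AB pair and of the last B block are at least $c$ on $\Omega\times\Omega$.
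Hence the mean $\bar z$ of $z(s)$ is at least $c$ times the left side of
(\ref{return}). Choose $j$ so large that $\bar z>1$.

Draw $s$ from the sequence distribution reweighted by $z(s)/\bar z$. Draw the ends
$x,y$ independently and uniformly in $\Omega$. Draw the path between them from the
Boltzmann distribution in the field $w$. The density of this law with respect to
$R^\Omega_{Q_0}$ is
$$
\frac{z(s)}{\bar z}\,\frac{1_\Omega(y)\,e^{-\int w\,dt}}{\ell^3G_s(x,y)}
\le\frac{e^{-\int w\,dt}}{\bar z}.
$$
So the law is a loop, and $S+\int w\cdot dm\le-\ln\bar z<0$.
\end{proof}

To finish the proof of Lemma \ref{L:adm}, join $k$ copies of this loop and project
them onto $\TT_\ell$. Inequality (\ref{gibbs}) then gives
$\ln Z_{kQ_0}(w)\ge k\ln\bar z\to\infty$.

\section*{Appendix II: Proof of Theorem \ref{T:main}}

For a pair $v=(v_A,v_B)$ write
$$
v_+=v_A+v_B,\qquad v_-=(1-f)v_A-fv_B .
$$
For $\bphi=(\phi,1-\phi)$ these are $1$ and $\psi$. Throughout, $\eta$ is an even
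probability density on $\RR^3$, supported in the ball $|x|\le\sigma$, with
$\sqrt\eta$ smooth. We put $c_\eta=\int|\nabla\sqrt\eta|^2$.

\subsection*{Part (a)}

We bound $F[\mu]$ from below, uniformly over all phases and periods. Let $\mu$ be
a phase with profile $\bphi=(\phi,1-\phi)$, and put $\bar H=H(\mu|R_Q)/(QN)$.

\medskip\noindent\emph{Step 1: fields bounded below suffice.}
Let $C=c_\eta+2\chi$. Let $I_C$ be the supremum (\ref{I}) restricted to
$w_A,w_B\ge-C$, so that $I_C\le C$. We claim that
\begin{equation}\label{IC}
I_C\ge\chi\av{(\eta*\psi)^2}.
\end{equation}

We use the Lagrange multiplier theorem \cite[Ch.~8]{Lue}. It states that if a
convex problem with a cone constraint has a finite value and a strictly feasible
point, then the constraint can be replaced by a positive continuous multiplier
without changing the value. Here $w=0$ is strictly feasible in the space of
continuous fields. So there is a pair $u$ of nonnegative measures with
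$$
I_C=I[\bphi-u]+C\av{u_+}.
$$
All continuous $w\ge0$ are admissible, so finiteness of $I[\bphi-u]$ forces
$u\le\bphi$.

Put $\rho=\eta*u_+$ and $\Phi=\eta*(\bphi-u)+(f,1-f)\rho$. Then $\Phi\ge0$,
$\Phi_+=1$ and $\Phi_-=\eta*\psi-\eta*u_-$. Since $\chi\le\chi_c$, $|\psi|\le1$
and $|u_-|\le u_+$,
$$
I[\Phi]\ge\chi\av{\Phi_-^2}\ge\chi\av{(\eta*\psi)^2}-2\chi\av{u_+}.
$$
The Cauchy--Schwarz inequality gives
$|\nabla\rho|^2\le4\rho\,(|\nabla\sqrt\eta|^2*u_+)$. Apply Lemma \ref{L:lif} to
$\rho$ plus a positive constant, and let the constant tend to zero. With the
properties of $I$ listed after (\ref{I}), this gives
$I[\Phi]\le I[\bphi-u]+c_\eta\av{u_+}$. The two bounds on $I[\Phi]$ prove
(\ref{IC}).

\medskip\noindent\emph{Step 2: long wavelengths.}
Let $0<\delta<1$, and let $w\ge-C$ be admissible. Then $(1-\delta)w$ is admissible
too. The lowest eigenvalue of $-\Delta+w_A$ is at least $-\min(C,\kappa_A)$, with
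$\kappa_A$ as in Corollary \ref{C:tail}. Also
$-\Delta+(1-\delta)w_A\ge(1-\delta)(-\Delta+w_A)$. For the field $(1-\delta)w$ we
therefore have
$$
\|\cA\|\le\alpha\big(-(1-\delta)\min(C,\kappa_A)\big)<\infty,
$$
and similarly for $\cB$. By Lemma \ref{L:adm}, $Z_Q((1-\delta)w)\le C'$, where
$C'$ is independent of $w$, $L$ and $Q$. Now (\ref{young}) and (\ref{IC}) give
\begin{equation}\label{low}
\bar H\ge(1-\delta)\chi\av{(\eta*\psi)^2}-\frac{C'}{QN}.
\end{equation}

\medskip\noindent\emph{Step 3: short wavelengths.}
Let $\xi=\psi-\eta*\eta*\psi$. Then
$\av{\phi\xi}=\av{\psi^2}-\av{(\eta*\psi)^2}\ge0$. For a smooth real function $v$
and $t>0$,
$$
t\av{\xi v^2}=t\av{\psi\,(v^2-\eta*\eta*v^2)}\le2t\sigma\av{|\nabla(v^2)|}
\le\av{|\nabla v|^2}+4t^2\sigma^2\av{v^2}.
$$
The bounded field $w=(4t^2\sigma^2-t\xi,\,0)$ thus has $-\Delta+w_A\ge0$, and so
$Z_Q(w)\le1$. By (\ref{young}), $\bar H\ge t\av{\phi\xi}-4t^2\sigma^2$. Optimizing
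over $t$ gives
\begin{equation}\label{high}
\av{\psi^2}-\av{(\eta*\psi)^2}\le4\sigma\sqrt{\bar H}.
\end{equation}

If $\bar H>\chi$, then $F[\mu]>0$. Otherwise (\ref{low}) and (\ref{high}) give
$$
F[\mu]\ge-\delta\chi-4\sigma\chi^{3/2}-\frac{C'}{QN}.
$$
This bound holds for every phase, and hence for $F_Q$. Letting $Q\to\infty$ and
then $\delta,\sigma\to0$ proves (a).

\subsection*{Part (b)}

Since $\chi>\chi_c$, there is a profile $\bphi=(\phi,1-\phi)$ on some $\TT_\ell$
with $I[\bphi]<\chi\av{\psi^2}$. Fix $\sigma$ and $\epsilon\in(0,1)$ so small that
\begin{equation}\label{gain0}
(1-\epsilon)I[\bphi]<\chi(1-\epsilon)^2\av{(\eta*\psi)^2}.
\end{equation}

\medskip\noindent\emph{Step 1: a loop which reproduces the profile.}
A superscript $p$ will denote periodization onto $\TT_\ell$. Let $\mathcal K$ be
the weak-$*$ closure of the set of points $(\lambda m^p,S')$, where $(m,S)$ comes
from a loop, $\lambda>0$ and $S'\ge\lambda S$. Because loops can be joined,
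$\mathcal K$ is a convex cone.

We claim that $\mathcal K$ contains $(\bphi\,dx,\ell^3I[\bphi])$. Otherwise the
Hahn--Banach theorem gives a continuous $w$ and a number $a\ge0$ such that
$$
aS+\int w\cdot dm\ge0\ \text{ for every loop},\qquad
aI[\bphi]+\av{w\cdot\bphi}<0 .
$$
Both inequalities survive a small increase of $a$, so we may normalize to $a=1$.
By Lemma \ref{L:loop} the first one makes $w$ admissible. The second one then
contradicts (\ref{I}).

Weak-$*$ approximation of nonnegative measures becomes $C^1$ approximation after
convolution with $\eta$. We can therefore choose a loop $\nu$ and $\lambda>0$ such
that $u=\lambda\,\eta*m$ has $u^p$ arbitrarily close in $C^1$ to
$(1-\epsilon)\eta*\bphi$, while $\lambda S$ exceeds $(1-\epsilon)\ell^3I[\bphi]$
by arbitrarily little. By (\ref{gain0}) we can arrange that
$$
u^p_+\le1-\frac\epsilon2,\qquad
\lambda S+\ell^3\av{\epsilon^{-1}|\nabla u^p_+|^2-\chi(u^p_-)^2}<0 .
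$$

\medskip\noindent\emph{Step 2: a finite droplet.}
Define
$$
\cG[v]=\int\big(\epsilon^{-1}|\nabla v_+|^2-\chi v_-^2\big)\,dx .
$$
Let $d=\sum_au(\cdot-a)$, where $a$ runs over a cube of $D^3$ points of
$\ell\mathbb Z^3$. Equivalently $d=\Lambda\,\zeta*m$, where $\Lambda=\lambda D^3$
and $\zeta=D^{-3}\sum_a\eta(\cdot-a)$ is a smooth probability density of compact
support.

Since $m$ is finite, the suprema of $|u|+|\nabla u|$ over the cells are summable.
Surface terms are therefore $o(D^3)$, and $\cG[d]/D^3$ tends to the second term in
the last inequality of Step 1. Fix $D$, and then $\delta>0$, such that
\begin{equation}\label{gain1}
\Lambda(S+2\delta)+\cG[d]<0 .
\end{equation}
Let $L\ge D\ell$ be a multiple of $\ell$, and let $d^L$ be the periodization of
$d$ onto $\TT_L$. Then $d^L_+\le u^p_+\le1-\epsilon/2$. As $L\to\infty$, the same
summability shows that $d^L\to d$ locally uniformly and that
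$\int_{\TT_L}|\nabla d^L_+|^2\to\int_{\RR^3}|\nabla d_+|^2$.

\medskip\noindent\emph{Step 3: selection of rare stretches.}
Let $g$ be the density of the sequence marginal of $\nu$ with respect to the true
sequence distribution. Let $h$ be the mean of $\ln g$ under $\nu$. By the chain
rule for relative entropy, the path of $\nu$ given its sequence has mean relative
entropy $S-h$.

Let $\nu^k$ be $k$ joined copies of $\nu$, and let $g_k$ be its sequence density,
which is a product of $k$ factors $g$. A \emph{word} is a sequence of $kQ_0$ AB
pairs. Call it typical if $g_k\le e^{k(h+\delta)}$. By the law of large numbers,
the typical words have $\nu^k$-probability $\pi_k\to1$. Put
$$
J=\lceil e^{k(h+2\delta)}\rceil,
$$
and choose multiples $L=L(k)$ of $\ell$ with $L^3/(kJ)\to1$. In Steps 3--5 all
limits refer to $k\to\infty$.

A \emph{segment} consists of $3J$ words drawn from the true sequence distribution.
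It has $Q_1=3JkQ_0$ pairs, and its mean length is $O(L^3)$. Mark each typical word
of its middle third independently with probability $g_ke^{-k(h+\delta)}$. Each
word there is then marked with total probability $\pi_ke^{-k(h+\delta)}$. Call the
segment \emph{selected} if it contains a marked word and each outer third has
length at least $L^{5/2}$. By the choice of $J$ and the law of large numbers, the
probability of selection tends to one. Given selection, the first marked word has
the sequence law of $\nu^k$ conditioned on being typical.

Give the segment a conformation in $\TT_L$ as follows.
\begin{itemize}
\item If it is not selected, use a free path with uniform starting point.
\item If it is selected, draw the path of the first marked word from $\nu^k$ given
its sequence, and project it onto $\TT_L$. Draw the two ends of the segment
independently and uniformly in $\TT_L$. Connect them to the ends of the word by
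Brownian bridges on $\TT_L$.
\item In both cases, translate the whole path by an independent vector with
density $\zeta$.
\end{itemize}
Call the resulting law $\mu_1$. Its sequence distribution is the true one. For
every sequence, each end of the segment is uniform in $\TT_L$.

\medskip\noindent\emph{Step 4: entropy of a segment.}
For times $t\ge L^{5/2}$ the heat kernel of $\TT_L$ equals
$L^{-3}(1+O(e^{-\sqrt L}))$, uniformly in its arguments. Each bridge, read outwards
from the word, therefore has density $1+O(e^{-\sqrt L})$ with respect to a free
path. The reference path is stationary and reversible, so it too can be generated
outwards from the word. Its starting point on the word is uniform in $\TT_L$
instead of $\Omega$, which adds $\ln(L^3/\ell^3)$ to the relative entropy. By
convexity, averaging over the marks and the translation cannot increase the
relative entropy. Hence
\begin{equation}\label{Hseg}
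H(\mu_1|R_{Q_1})\le\frac{k(S-h)}{\pi_k}+\ln\frac{L^3}{\ell^3}+o(1)
=k(S+2\delta)+o(k).
\end{equation}

\medskip\noindent\emph{Step 5: density of a segment.}
Let $v$ be the smooth density of $(\Lambda/k)m^{\mu_1}$. We claim that
\begin{equation}\label{dens}
\sup|v-d^L|\to0,\qquad\int_{\TT_L}|\nabla(v_+-d^L_+)|^2\to0 .
\end{equation}

Under $\nu^k$ the length of a word is bounded by a constant times $k$. Before the
translation, the occupation measure of the chosen word therefore differs from the
projection of $km$ by $o(k)$ in total variation. Replacing the bridges by free
paths changes their occupation measure by $O(L^3e^{-\sqrt L})$ in total variation.
After convolution with $\zeta$ and multiplication by $\Lambda/k$, the term $km$
gives $d^L$, and both errors tend to zero in the norms of (\ref{dens}).

It remains to bound the free paths. Consider one of length $t$, with any starting
point, translated by $\zeta$. Its total occupation density has the Fourier
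coefficient $t/L^3$ at $q=0$. Its other coefficients have modulus at most
$|\hat\zeta(q)|/(L^3q^2)$. Its supremum and its Dirichlet integral are therefore
at most
$$
\frac t{L^3}+\frac1{L^3}\sum_{q\ne0}\frac{|\hat\zeta(q)|}{q^2}
\qquad\text{and}\qquad
\frac1{L^3}\sum_{q\ne0}\frac{|\hat\zeta(q)|^2}{q^2},
$$
where $q\in(2\pi/L)\mathbb Z^3$. Both normalized sums are bounded uniformly in
$L$, since $\hat\zeta$ decays rapidly and $q^{-2}$ is integrable at the origin in
three dimensions. The mean of $t/L^3$ is bounded as well. The A and B parts are
nonnegative, so each is bounded by the total. Unselected segments add only a
bounded uniform density. After multiplication by $\Lambda/k$ all these
contributions tend to zero, which proves (\ref{dens}).

Bound $\int v_-^2$ from below by its part in a large fixed ball. Then (\ref{dens})
and Step 2 give $\limsup\cG[v]\le\cG[d]$, with $\cG[v]$ taken over $\TT_L$. By
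(\ref{gain1}) and (\ref{Hseg}) we can now fix $k$, and with it $L$, so that
\begin{equation}\label{gain2}
v_+\le1-\frac\epsilon3,\qquad \frac\Lambda kH(\mu_1|R_{Q_1})+\cG[v]<0 .
\end{equation}

\medskip\noindent\emph{Step 6: an incompressible melt.}
Draw a sequence of $Q$ pairs from the true distribution. Divide it into
$\lfloor Q/Q_1\rfloor$ segments and a remainder. Draw the path of each segment from
$\mu_1$, given its sequence and given that it starts where the previous one ends.
Let the remainder be a free path. The ends are uniform for every sequence, so each
segment keeps the law $\mu_1$ and the relative entropies add. Call this law
$\mu_2$.

Let $x=\av{v_+}=\Lambda Q_1N/(kL^3)$, which is less than one. The measure $x\mu_2$
contributes volume fractions $v^Q$ which equal $v+O(1/Q)$ in $C^1$, and
$\av{v^Q_+}=x$. Put $\rho=1-v^Q_+$. Then $\av\rho=1-x$, and $\rho\ge\epsilon/4$
for large $Q$. Fill the remaining volume with the chains of Lemma \ref{L:lif}:
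$$
\mu=x\mu_2+(1-x)\mu_\rho .
$$
This is an incompressible one-phase state on $\TT_L$ with exactly the prescribed
sequence distribution. Its order parameter is $v^Q_-$. Use the convexity of $H$,
Lemma \ref{L:lif}, and
$|\nabla\sqrt\rho|^2\le\epsilon^{-1}|\nabla v^Q_+|^2$. They give
$$
L^3F[\mu]\le\frac\Lambda kH(\mu_1|R_{Q_1})+\cG[v]+O(1/Q).
$$
By (\ref{gain2}) the right side has a negative limit as $Q\to\infty$. This proves
(b). \qed

\begin{thebibliography}{99}
\bibitem{Leib} L. Leibler, Macromolecules {\bf 13}, 1602 (1980).
\bibitem{SG} E. I. Shakhnovich and A. M. Gutin, J. Phys. France {\bf 50}, 1843
(1989).
\bibitem{FML} G. H. Fredrickson, S. T. Milner and L. Leibler, Macromolecules
{\bf 25}, 6341 (1992).
\bibitem{PK} S. V. Panyukov and S. I. Kuchanov, J. Phys. II France {\bf 2}, 1973
(1992).
\bibitem{ABS} H. J. Angerman, G. ten Brinke and J. J. M. Slot, Eur. Phys. J. B
{\bf 12}, 397 (1999).
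\bibitem{DL} A. V. Dobrynin and L. Leibler, Macromolecules {\bf 30}, 4756 (1997).
\bibitem{FJ} M. Foroutan and M. A. Jafarizadeh, \emph{Effects of polydispersity on
the phase coexistence diagrams in multiblock copolymers with Laser block length
distribution}, arXiv:cond-mat/0207377 (2002).
\bibitem{Sem97} A. N. Semenov, J. Phys. II France {\bf 7}, 1489 (1997).
\bibitem{Sem99} A. N. Semenov, Eur. Phys. J. B {\bf 10}, 497 (1999).
\bibitem{SS} A. V. Subbotin and A. N. Semenov, Eur. Phys. J. E {\bf 7}, 49 (2002).
\bibitem{HMZ} A. von der Heydt, M. M\"uller and A. Zippelius, Phys. Rev. E
{\bf 83}, 051131 (2011).
\bibitem{Nes} A. Nesarikar, M. Olvera de la Cruz and B. Crist, J. Chem. Phys.
{\bf 98}, 7385 (1993).
\bibitem{PXW} E. Patyukova, E. Xi and M. R. Wilson, Macromolecules {\bf 54}, 2763
(2021).
\bibitem{LHS} C. T. Lai, D. A. Harrison and A.-C. Shi, \emph{Shape matters: effects
of molecular weight distribution on phase selection in disperse diblock
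copolymers}, arXiv:2612.37498 (2026).
\bibitem{Sol} P. Sollich, J. Phys.: Condens. Matter {\bf 14}, R79 (2002).
\bibitem{BG} T. Bodineau and G. Giacomin, J. Stat. Phys. {\bf 117}, 801 (2004).
\bibitem{Lif} I. M. Lifshitz, Sov. Phys. JETP {\bf 28}, 1280 (1969).
\bibitem{Lue} D. G. Luenberger, \emph{Optimization by Vector Space Methods}
(Wiley, New York, 1969).
\end{thebibliography}

\end{document}
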